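# Deterministic Subquadratic Algorithms for Diameter and Eccentricities in Disk Graphs and Graphs of Bounded VC-Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that randomness is not needed to compute the exact diameter of disk graphs, or of sparse graphs of bounded generalized distance VC-dimension, in truly subquadratic time. For graphs of dimension $d$, we compute all eccentricities deterministically in time $\widetilde O(mn^{1-1/(d+1)})$. This also improves the randomized $\widetilde O(mn^{1-1/(2d)})$ bound of Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng [FOCS 2025]. For intersection graphs of disks with arbitrary radii, we obtain deterministic time $n^{2-1/13+o(1)}$. To our knowledge, no truly subquadratic deterministic algorithm was known even for unit disks.

Our main tool is a deterministic algorithm that finds a low-crossing order of a set system given in compressed form. Its running time is nearly linear in the compressed size and the guaranteed number of crossings.

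## 1 Introduction

The diameter of an unweighted graph with $n$ vertices and $m$ edges can be found with $n$ breadth-first searches. Under the Strong Exponential Time Hypothesis, there is no polynomially faster method for general sparse graphs [16]. Structured graphs are easier. Planar graphs, minor-free graphs, and disk graphs all admit truly subquadratic algorithms, and they share the property that their balls form a set system of bounded VC-dimension.

The general algorithms exploiting this property order the vertices so that balls split into few intervals. A good order depends on the balls, which are the objects being computed. Known algorithms break this circle by sampling a few balls at random. Whether it can be broken deterministically has remained open. We show that it can, and that the resulting algorithms can even be faster.

- We compute all eccentricities in graphs of bounded generalized distance VC-dimension deterministically, with a better exponent than the randomized algorithm of Chan et al. [5].
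- We give a truly subquadratic deterministic algorithm for the same problem on disk graphs. These graphs may be dense, so their edges are never listed.
- We construct low-crossing orders deterministically without decompressing the underlying set system.

All graphs are undirected, unweighted, and connected. The notation $\widetilde O$ hides factors polylogarithmic in $n$.

### 1.1 Diameter and Eccentricities

**Graphs of bounded VC-dimension.** Ducoffe, Habib, and Viennot [9] brought the low-crossing orders of Chazelle and Welzl [8] to diameter computation. Their results include a deterministic test for diameter two. Duraj, Konieczny, and Potępa [10] decide whether the diameter is at most $k$ in randomized time $\widetilde O(kmn^{1-1/d})$. Chan et al. [5] removed the dependence on $k$ and obtained Las Vegas time $\widetilde O(mn^{1-1/(2d)})$ for all eccentricities. Like them, we work with the generalized distance VC-dimension, defined in Section 2.

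**Theorem 1.** *Let $d\ge2$ be a constant. All eccentricities of a graph of generalized distance VC-dimension at most $d$ can be computed deterministically in time $\widetilde O(mn^{1-1/(d+1)})$.*

For fixed $h\ge 3$, graphs excluding $K_h$ as a minor have $m=O(n)$ and dimension at most $h-1$ [5, 14]. For them, Theorem 1 gives time $\widetilde O(n^{2-1/h})$. This improves both the separator-based $\widetilde O(n^{2-1/(3h-1)})$ bound of Le and Wulff-Nilsen [15] and the randomized $\widetilde O(n^{2-1/(2h-2)})$ bound in [5]. For planar graphs, the deterministic $\widetilde O(n^{5/3})$ algorithm of Gawrychowski et al. [12] remains faster.

**Disk graphs.** The input is a set of $n$ closed disks, two of which are adjacent if they intersect. For unit disks, Chan and Skrepetos [6] gave a slightly subquadratic algorithm. The first polynomial saving was the Las Vegas bound $n^{2-1/18+o(1)}$ in [5]. Two recent preprints [20, 21] reach truly subquadratic time for arbitrary radii. The bounds in [20] are $\widetilde O(n^{2-1/16})$ for arbitrary disks and $\widetilde O(n^{2-1/12})$ for unit disks. To our knowledge, all of these truly subquadratic algorithms are randomized.

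**Theorem 2.** *All eccentricities of the intersection graph of $n$ given disks can be computed deterministically in time $n^{2-1/13+o(1)}$.*

For arbitrary radii, this also improves the exponent in [20]. For unit disks, it falls slightly short of their bound.

### 1.2 Derandomization Technique

We treat balls as the columns of a Boolean matrix. A random sample of rows separates all pairs of very different columns, but there are too many such pairs to hit greedily. We therefore inspect only a matching within each class of columns not yet separated. A matched pair is either similar, and one column is discarded, or it yields a large set of differing rows. A greedy hitting set for these sets halves every class. The VC-dimension bounds the number of surviving columns, which pays for the longer comparisons at the next scale.

A second hierarchy improves the exponent. Chan et al. [5] use one low-diameter decomposition and search from each of its boundary vertices. We obtain the distances from one boundary from those of a coarser boundary, so only the coarsest one needs such searches.

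Hierarchies of shrinking pivot sets are familiar from Zwick's bridging sets [19]. Bilò et al. [3] construct hitting sets for replacement paths deterministically, scale by scale, from pairs of earlier pivots. Section 4 uses this scheme with differences of columns in place of paths. Ordering columns along a light spanning tree, and listing differences with persistent trees, both appear in randomized form in [10].

In disk graphs, even one step of ball growing may be too expensive in the current order. We therefore repair the order during the step and show that few repairs are needed.

## 2 Preliminaries

Let $G=(V,E)$. We write $\Gamma[v]$ for the closed neighborhood of $v$ and $\operatorname{ecc}(v)=\max_x\operatorname{dist}(x,v)$. A function $\beta\colon V\to\mathbb Z$ is *Lipschitz* if $|\beta(u)-\beta(v)|\le\operatorname{dist}(u,v)$ for all $u,v$. The function $\operatorname{ecc}$ is Lipschitz. Square brackets around a statement denote its truth value. For disks, we use the real RAM with exact algebraic operations of constant degree.

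**VC-dimension.** The *generalized distance VC-dimension* of $G$ is the VC-dimension of the set system on $V\times\mathbb Z$ with sets
$$\mathcal B(x,k)=\{(u,r):\operatorname{dist}(x,u)\le k+r\},\qquad x\in V,\ k\in\mathbb Z.$$
We assume that it is at most the constant $d\ge2$. By the Sauer–Shelah lemma, these sets have at most $(t+1)^d$ distinct traces on any $t$ elements. Disk graphs have dimension at most $4$ [5, 7]; Appendix A contains a proof.

**Matrices.** All matrices are Boolean and have dimensions polynomial in $n$. A *run* is a maximal interval of equal entries. We use two encodings.

- A *row encoding* is an order of the columns together with the runs of every row.
- A *column encoding* is an order of the rows together with the runs of every column.

The *size* of an encoding is its total number of rows, columns, and runs. A *stack* represents a matrix by splitting its rows into blocks and encoding each block separately. Different blocks may use different orders and different kinds of encoding. The size of a stack is the sum of the sizes of its blocks.

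A matrix is *tame* if, for all $t\ge1$, its restriction to any $t$ rows has at most $(4t)^d$ distinct columns. Given a column set $X\subseteq V$ and a function $\alpha\colon V\to\mathbb Z$, an *$\alpha$-threshold row* is a vector
$$x\longmapsto[\operatorname{dist}(x,u)\le\alpha(x)+r]$$
for some $(u,r)\in V\times\mathbb Z$.

**Lemma 3.** *Fix $\alpha$. Suppose each row of $M$ equals, in all but at most one entry, the OR of at most two $\alpha$-threshold rows. Then $M$ is tame.*

*Proof.* Any $t$ rows involve at most $2t$ pairs $(u,r)$, and at most $t$ columns contain one of their exceptional entries. Every other column $x$ is determined on these rows by the trace of $\mathcal B(x,\alpha(x))$ on those pairs. This gives at most $(2t+1)^d+t\le(4t)^d$ distinct columns. ∎

## 3 Eccentricities from a Hierarchy of Pivots

The following lemma takes the place of random sampling. We prove it in Section 4.

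**Lemma 4 (Reordering Lemma).** *Let a tame matrix with $N$ columns be given as a stack of size $S$. Let its rows have positive integer weights $w(u)$ with total $W\le\operatorname{poly}(n)$. In deterministic time $\widetilde O(S+WN^{1-1/d})$, one can compute a row encoding of the matrix with*
$$\sum_u w(u)\cdot\operatorname{runs}(u)=\widetilde O(WN^{1-1/d}).$$

To *reorder* a matrix means to apply this lemma, with unit weights unless stated otherwise.

### 3.1 The Pivots

We use standard ball growing [1, 5].

**Lemma 5.** *For $2\le\Delta\le n$, one can compute in time $O(m)$ a partition of $V$ into clusters, a center in each cluster, and a set $Z$ of at most $3n/\Delta$ pivots such that*

1. *every vertex is within distance $O(\Delta\log n)$ of the center of its cluster, and*
2. *$Z$ contains all centers and both endpoints of every edge between clusters.*

*Proof.* Pick an unclustered vertex $c$. Let $B_j$ be its ball of radius $j$ in the graph induced by the unclustered vertices. Take the least $j\ge0$ with $|B_{j+2}|\le(1+1/\Delta)|B_j|$, so that $j=O(\Delta\log n)$. Make $B_{j+1}$ a cluster with center $c$, mark $B_{j+2}\setminus B_j$, and repeat. Only edges incident to the new cluster are scanned.

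At most $n/\Delta$ vertices are marked. Both endpoints of an edge between clusters are marked when the earlier cluster is formed. If there are several clusters, each contains a marked vertex because $G$ is connected. Let $Z$ consist of the marked vertices and the centers. ∎

### 3.2 Threshold Tables

The remaining algorithm accesses edges through breadth-first search (BFS) and two other operations.

A *delayed search* takes a function $\ell\colon V\to\{0,\dots,n\}$ and returns $v\mapsto\max_u(\ell(u)-\operatorname{dist}(u,v))$. This is a BFS in which each vertex $u$ becomes a source at time $-\ell(u)$.

A *neighborhood step* takes a set $V'\subseteq V$ and a matrix $A$ with row set $V$ and $N\le n$ columns, given in a row encoding of size $\widetilde O(nN^{1-1/d})$. It returns a stack of row encodings for
$$B[v,x]=\bigvee_{u\in\Gamma[v]}A[u,x],\qquad v\in V'.$$
It is promised that the rows of $A$ and $B$ together form a tame matrix.

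**Lemma 6.** *Let $0<\gamma\le1/d$ and $T\ge n$. Suppose a BFS takes time $\widetilde O(T)$ and a neighborhood step with $N$ columns takes time $\widetilde O(TN^{1-\gamma})$. Then all eccentricities can be computed in time $\widetilde O(Tn^{1/(1+\gamma)})$, plus $O(\log n)$ delayed searches and $O(\log n)$ applications of Lemma 5.*

*Proof.* Choose $L$ with $2^L=\Theta(n^{\gamma/(1+\gamma)})$. For $1\le i\le L$, apply Lemma 5 with $\Delta=2^i$. Let $Z_i$ be the pivots and $\rho_i=O(2^i\log n)$ an integer bound on the distance to the centers. Put $Z_0=V$. Define $J_0=0$ and $J_{i+1}=J_i+4\rho_{i+1}$, so $J_i=O(2^i\log n)$.

We first solve a decision problem: given a Lipschitz function $\beta_0$, find all $v$ with $\operatorname{ecc}(v)\le\beta_0(v)$.

Put $\alpha_0=0$ and $(\alpha_{i+1},\beta_{i+1})=(\beta_i,\alpha_i)$. The *table* $M_i$ has columns $x\in Z_i$ and rows $(v,j)$ for $v\in V$ and $|j|\le J_i$. Its entries are
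$$M_i[(v,j),x]=[\operatorname{dist}(x,v)\le\alpha_i(x)+\beta_i(v)+j].$$
Each table is tame by Lemma 3. We have $\operatorname{ecc}(v)\le\beta_0(v)$ exactly when row $(v,0)$ of $M_0$ contains only ones. For $i=L,\dots,0$, we compute a row encoding of $M_i$ of size
$$\widetilde O\big(2^i n\,(n/2^i)^{1-1/d}\big).\tag{1}$$

**The top level.** Run a BFS from each vertex of $Z_L$. When the rows are sorted first by $v$ and then by $j$, every column of $M_L$ has at most $2n$ runs. This gives a column encoding of size $\widetilde O(n|Z_L|+2^Ln)$. Reordering achieves (1).

**Setting up level $i$.** Suppose $M_{i+1}$ is known. Abbreviate
$$\alpha=\alpha_i,\quad\beta=\beta_i,\quad Z=Z_{i+1},\quad\rho=\rho_{i+1},\quad N=|Z_i|,\quad K=J_i+\rho.$$
Let $c(v)$ be the center of the cluster of $v$ at level $i+1$. For $x\in Z_i$ and $v\in V$, put
$$e(x,v)=\operatorname{dist}(x,v)-\alpha(x)-\beta(c(v)).$$
Then $|e(x,v)-e(x,c(v))|\le\rho$. For $-K-2\rho\le k\le K$, define
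$$A_k[v,x]=[e(x,v)\le k]\ \vee\ [e(x,c(v))\le-K-\rho].\tag{2}$$
As with the modified balls of [5], the second term provides a starting point for ball growing. These matrices have three properties.

- **(a)** For $k=-K-2\rho$, the first term of (2) implies the second. So $A_k$ depends only on distances to centers.
- **(b)** For $k\ge-K$, the second term implies the first. Hence row $(v,j)$ of $M_i$ is row $v$ of $A_k$ for $k=j+\beta(v)-\beta(c(v))$. This index lies in $[-K,K]$ because $\beta$ is Lipschitz.
- **(c)** If $v\notin Z$, then $\Gamma[v]$ lies in one cluster. For $x\ne v$, the minimum of $\operatorname{dist}(x,u)$ over $u\in\Gamma[v]$ is $\operatorname{dist}(x,v)-1$. Consequently,
$$A_{k+1}[v,x]=\bigvee_{u\in\Gamma[v]}A_k[u,x]\ \vee\ [x=v\text{ and }e(v,v)\le k+1].\tag{3}$$

**The pivot rows.** For $z\in Z$, $|j|\le J_{i+1}$, and $x\in Z_i$, let
$$F[(z,j),x]=M_{i+1}[(x,j),z]=[\operatorname{dist}(x,z)\le\alpha(x)+\beta(z)+j].$$
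This matrix is tame. Sort its rows first by $j$ and then by the column order of $M_{i+1}$. Column $x$ of $F$ is then the concatenation of the rows $(x,j)$ of $M_{i+1}$. So a column encoding of $F$ can be read off the row encoding of $M_{i+1}$.

For $z\in Z$ and $|k|\le K+2\rho$, the vector $x\mapsto[e(x,z)\le k]$ is the row $(z,\,k+\beta(c(z))-\beta(z))$ of $F$. This row exists since $K+3\rho=J_{i+1}$.

For each center $c$, give the row $(c,-K-\rho)$ a weight equal to the size of its cluster. Give all other rows weight one. The total weight is at most $n+|Z|(2J_{i+1}+1)=\widetilde O(n)$. Reorder $F$ with these weights.

By (a), we obtain $A_{-K-2\rho}$ by copying each center's row to all members of its cluster. By (2), every row of $A_k$ indexed by a pivot is the OR of two rows of $F$. The weights pay for the repeated use of center rows. Thus the initial matrix, and the pivot rows of any one $A_k$, are obtained in time $\widetilde O(nN^{1-1/d})$.

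**The other rows.** Given $A_k$, perform a neighborhood step with $V'=V\setminus Z$. By (3), each resulting row $v$ agrees with row $v$ of $A_{k+1}$, except possibly in column $v$. The promise therefore holds by (2) and Lemma 3. Correct these entries using (3) and the known values $e(v,v)$. Add the pivot rows of $A_{k+1}$ as another block and reorder. This gives a row encoding of $A_{k+1}$ of size $\widetilde O(nN^{1-1/d})$.

After $\widetilde O(2^i)$ steps, property (b) supplies a stack for $M_i$. One more reordering achieves (1).

**Running time.** Since $T\ge n$ and $\gamma\le1/d$, level $i$ takes time $\widetilde O(2^iT(n/2^i)^{1-\gamma})$. Including the searches at the top level, the decision problem takes time
$$\widetilde O\big(Tn/2^L+Tn^{1-\gamma}2^{\gamma L}\big)=\widetilde O\big(Tn^{1/(1+\gamma)}\big).$$

**From decisions to values.** Maintain a Lipschitz function $\ell$ with $\ell\le\operatorname{ecc}<\ell+2^p$, starting from $\ell=0$ and $p=\lceil\log_2n\rceil$. While $p>0$, solve the decision problem for $\beta_0=\ell+2^{p-1}-1$. Increase $\ell(v)$ by $2^{p-1}$ wherever $\operatorname{ecc}(v)>\beta_0(v)$. Now $\ell\le\operatorname{ecc}<\ell+2^{p-1}$.

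Replace $\ell$ by the result of a delayed search. The new function is Lipschitz and no smaller than the old one. It is still at most $\operatorname{ecc}$ because $\operatorname{ecc}$ is Lipschitz. We may therefore decrease $p$. When $p=0$, we have $\ell=\operatorname{ecc}$. ∎

*Proof of Theorem 1.* Searches and decompositions take time $O(m)$. For a neighborhood step, reorder $A$ with weights $w(u)=\deg(u)+1$. Compute each row $v$ of $B$ by merging the run lists of the rows in $\Gamma[v]$. Row $u$ is read at most $w(u)$ times, so this takes time $\widetilde O(mN^{1-1/d})$. Apply Lemma 6 with $T=m+n$ and $\gamma=1/d$. ∎

## 4 Deterministic Reordering

We now prove Lemma 4. Assume $N\ge2$. First we need a way to compare columns without writing them out.

**Lemma 7.** *A stack of size $S$ can be preprocessed deterministically in time $\widetilde O(S)$ to support the following operations.*

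1. *List the rows on which two given columns differ, with delay $\widetilde O(1)$.*
2. *Given a set $R$ of rows, partition the columns by their restriction to $R$ in time $\widetilde O(S)$.*

*Proof.* Number the rows so that every block is contiguous, keeping the given row order in column-encoded blocks. Pad to a power of two. Represent each vector by a complete binary tree over these positions, and store equal subtrees at the same position only once. To maintain this sharing, keep inner nodes in a balanced search tree, keyed by their position and their two children.

First create the all-zero and all-one vectors. Overwriting an interval of one stored vector with the same interval of another creates $O(\log S)$ nodes and takes time $\widetilde O(1)$. Start with all columns equal to zero. A column-encoded block is entered with one overwrite per run. For a row-encoded block, sweep through its column order and maintain a working vector, using one overwrite per run. At each column, copy the block's interval from the working vector. Altogether there are $O(S)$ overwrites.

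For the first operation, descend in both trees and enter only positions at which the stored nodes differ. Each such position has a differing leaf below it. For the second, give the two leaves at each position outside $R$ the same name. Then rename all nodes bottom-up by their position and the names of their children. Two columns agree on $R$ exactly when their roots receive the same name. ∎

**The algorithm.** The *distance* between two columns is the total weight of the rows on which they differ. We construct a light spanning tree on the columns. Let $C_0$ contain one copy of each distinct column, and join every other copy to it by an edge of length zero. Algorithm 1 adds the remaining edges.

> **Algorithm 1: Pair and separate**
>
> For $i=0,\dots,\lceil\log_2W\rceil$:
>
> 1. Set $C\gets C_i$ and $R\gets\emptyset$.
> 2. Repeat $\lceil\log_2N\rceil$ times:
>    - Partition $C$ by restriction to $R$. Pair up the columns in each class, leaving at most one unpaired.
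>    - For each pair, list differing rows until none remain or their weight exceeds $2^i$.
>    - If the pair has distance at most $2^i$, join it by a tree edge and delete one of its columns from $C$. Otherwise, call the listed rows a *witness set*.
>    - Add to $R$ a greedy hitting set for the witness sets of this repetition.
> 3. Set $C_{i+1}\gets C$.

**Lemma 8.** *Algorithm 1 produces a spanning tree. In every stage, $2^i|C_i|=\widetilde O(WN^{1-1/d})$.*

*Proof.* During a repetition, every pair either loses a column or is separated by the enlarged set $R$. Each new class lies within an old class and contains at most one column from each pair. The maximum class size thus drops from $s$ to at most $\lceil s/2\rceil$. At the end of a stage, the surviving columns have distinct restrictions to $R$.

In the last stage, all distances are at most $2^i$. So $R$ stays empty and one column survives. Every deleted column was joined to a column that outlives it. Hence the edges form a spanning tree.

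Consider a stage with $2^i<W$. Each witness set has weight greater than $2^i$. By weighted averaging, some row lies in at least a $2^i/W$ fraction of the witness sets not yet hit. The greedy algorithm therefore selects $O((W/2^i)\log N)$ rows per repetition. At the end of the stage, $|R|=O((W/2^i)\log^2N)$.

Tameness gives $|C_{i+1}|\le\max\{1,(4|R|)^d\}$. It also gives $|C_0|\le(4W)^d$, since there are at most $W$ rows. For a suitable $\Lambda=O(\log^2N)$, every stage thus satisfies
$$|C_i|\le\min\{N,(\Lambda W/2^i)^d\}\le N^{1-1/d}\cdot\Lambda W/2^i.\qquad\blacksquare$$

*Proof of Lemma 4.* Consider a repetition in stage $i$. Partitioning takes time $\widetilde O(S)$. Since weights are positive integers, at most $2^i+1$ rows are listed for each pair. The greedy hitting set is computed with a priority queue, in time nearly linear in the total size of the witness sets. By Lemma 8, all stages together take time $\widetilde O(S+WN^{1-1/d})$.

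The tree has length at most $\sum_i2^i|C_i|=\widetilde O(WN^{1-1/d})$. Order the columns by a depth-first traversal. By the triangle inequality, the distances between consecutive columns sum to at most twice the tree length. This sum equals $\sum_uw(u)(\operatorname{runs}(u)-1)$. We obtain the runs by reading the first column and listing the differences between consecutive columns. ∎

## 5 Disk Graphs

For a disk $s$ with center $c_s$ and radius $r_s$, put $\delta_s(q)=\|q-c_s\|-r_s$. A disk with center $q$ and radius $r$ meets $s$ exactly when $\delta_s(q)\le r$.

We use the following standard deterministic tools.

- The minimization diagram of $z$ functions $\delta_s$, known as the additively weighted Voronoi diagram, has size $O(z)$ and can be computed in time $O(z\log z)$ [11].
- A planar subdivision with $z$ arcs of constant degree supports point location in time $O(\log z)$ after $O(z\log z)$ preprocessing [17].
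- The upper or lower envelope of $z$ constant-degree function arcs, any two crossing at most twice, has size $O(z\log z)$ and can be computed in time $O(z\log^2z)$ [18].
- BFS in a disk graph takes time $O(n\log n)$ [2, 4].

### 5.1 Unions of Intervals

We first show how to compute one row of a neighborhood step in a fixed column order. This is the interval cover problem of [5], where alternating upper and lower envelopes are used for unit disks. Farthest-color Voronoi diagrams are applied to it in [20]. We give a deterministic construction, using envelopes around individual sites as in [13].

**Lemma 9.** *Let $n$ disks carry a total of $S\le n^2$ intervals in $\{1,\dots,N\}$, where $1\le b\le N\le n$. After $n^{o(1)}(bS+N)$ deterministic preprocessing, one can report the union of the intervals of all disks meeting a query disk in time $n^{o(1)}(N/b+k)$. Here $k$ is the number of runs in the answer.*

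*Proof.* Build a tree with leaves $1,\dots,N$, at most $\varphi=2^{\lceil\sqrt{\log_2n}\rceil}$ children per node, and height $h=O(\sqrt{\log n})$. Split every interval into the leaf ranges of $O(\varphi h)$ nodes, and store a copy of its disk at each of them. Call these copies *sites*, and let $D_\mu$ be the set of sites at node $\mu$. Define
$$f_\mu=\min_{s\in D_\mu}\delta_s,\qquad
g_\mu=\min\Big\{f_\mu,\ \max_{\lambda\text{ child of }\mu}g_\lambda\Big\},\tag{4}$$
where an empty minimum is $\infty$ and $g_\mu=f_\mu$ at a leaf. Let $f^*_\mu$ be the minimum of $f_\lambda$ over the subtree of $\mu$.

A node is *small* if it has at most $b$ leaves below it. Using Voronoi diagrams, we prepare all $f_\mu$ and $f^*_\mu$ for evaluation in time $O(\log n)$. Below we do the same for $g_\nu$ at every small node $\nu$.

**Queries.** Let the query disk have center $q$ and radius $r$. Descend from the root. We visit a node $\nu$ only if the query meets no site at a proper ancestor of $\nu$.

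- If $f_\nu(q)\le r$, the entire range of $\nu$ is covered.
- If $\nu$ is small, its range is entirely covered exactly when $g_\nu(q)\le r$. It is entirely uncovered exactly when $f^*_\nu(q)>r$.
- In all remaining cases, visit the children.

We descend past $O(hN/b)$ nodes that are not small. Every small node we descend past contains the boundary between two runs, so there are $O(hk)$ of those. Each node has at most $\varphi$ children, which proves the query bound.

**Constructing $g_\nu$.** Fix a small node $\nu$. Its subtree has $O(bh)$ nodes; let $s_\nu$ be its number of sites. The function $g_\nu$ is either identically infinite, which is easily checked, or finite and continuous. Assume the latter.

At each point $q$, order the sites by $\delta_s(q)$ and break ties by a fixed numbering. Formula (4) then selects one site, the *winner* at $q$. We compute the region in which a given site $w\in D_\mu$ wins.

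For each node $\lambda$ of the subtree, let $Q_\lambda$ be the Voronoi cell of $w$ among $D_\mu\cup D_\lambda$. Define
$$\Phi_\lambda=Q_\lambda\cap\bigcup_{\lambda'\text{ child of }\lambda}\Phi_{\lambda'},$$
with $\Phi_\lambda=Q_\lambda$ at a leaf. Define $\Phi'_\lambda$ by the same recursion, but with the single input $Q_\mu$ replaced by $\emptyset$.

All these sets lie in $Q_\mu$, and $w$ can win only in $Q_\mu$. For $q\in Q_\mu$ and $\lambda\ne\mu$, we have $q\in Q_\lambda$ exactly when all sites of $D_\lambda$ come after $w$. Induction on (4) now shows that $q\in\Phi_\nu$ exactly when the winner is $w$ or comes after $w$. Likewise, $q\in\Phi'_\nu$ exactly when the winner comes strictly after $w$. The region of $w$ is therefore $\Phi_\nu\setminus\Phi'_\nu$.

Each nonempty $Q_\lambda$ is star-shaped around $c_w$. Indeed, moving toward $c_w$ decreases $\delta_w$ at least as fast as any other $\delta_s$. Unions and intersections thus correspond to upper and lower envelopes of radial functions.

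To describe their arcs, consider another site $s$ and put $y=c_s-c_w$ and $a=r_s-r_w$. If $\|y\|\le|a|$, the order of $s$ and $w$ is constant outside at most one ray. Otherwise, a point $c_w+t\theta$ on their bisector, with $\|\theta\|=1$, satisfies
$$\frac1t=\frac{2(a+\langle\theta,y\rangle)}{\|y\|^2-a^2}.$$
The right side is affine in $\theta$, so two distinct curves of this form meet at most twice. Outside finitely many rays, the radial functions consist of such arcs and the constants $0$ and $\infty$. Each level of the recursion increases their total size by at most a polylogarithmic factor. We hence compute the region of $w$ in time $(\log n)^{O(h)}=n^{o(1)}$ times the total complexity of its cells $Q_\lambda$, counting each cell at least once.

All cells are obtained from the Voronoi diagrams of $D_\mu\cup D_\lambda$ with $D_\mu\ne\emptyset$. Their total size is $O(bhs_\nu)$. Cut each winning region by rays from its site into pieces of constant complexity, and keep the closures of the two-dimensional pieces. These have disjoint interiors and cover the plane. By continuity, $g_\nu=\delta_w$ on every closed piece belonging to $w$, including its boundary. Point location therefore evaluates $g_\nu$.

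This construction takes time $n^{o(1)}bs_\nu$. Each of the $O(\varphi hS)$ sites belongs to at most $h+1$ subtrees, which proves the preprocessing bound. ∎

### 5.2 Repairing the Order

Lemma 9 is fast when both the input and the output have few runs. Lemma 4 guarantees this only for rows that we already know. We learn the other relevant rows as they appear.

**Lemma 10.** *In a disk graph, with $d=4$, a neighborhood step with $N$ columns takes deterministic time $n^{1+o(1)}N^{11/12}$.*

*Proof.* Put $b=\lceil N^{1/12}\rceil$. We maintain a set $H$ of rows of $B$, initially empty, and work in phases.

At the start of a phase, reorder the stack consisting of $A$ and the rows in $H$. Give weight one to the rows of $A$ and weight $\lceil n/b\rceil$ to those in $H$. This matrix is tame by the promise. Build the structure of Lemma 9, assigning to each disk $u$ the runs of ones in row $u$ of $A$.

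Query the unprocessed disks of $V'$ one by one. Each answer is a row of $B$, and we keep it. Call the row *heavy* if it separates more than $N/b$ pairs of consecutive columns that agree on all rows in $H$. When a heavy row appears, add it to $H$ and start a new phase.

**Number of phases.** Partition the columns by their restriction to $H$. A heavy row splits each class into two parts, one of which may be empty. Call the smaller part the minority, breaking ties arbitrarily. Each pair counted in the definition of heavy contains a minority column, and each column lies in at most two consecutive pairs. So more than $N/(2b)$ columns have their class size at least halved. This happens at most $\log_2N$ times to any column. Hence $|H|\le2b\log_2N$.

**Preprocessing.** The total row weight is $\widetilde O(n)$ in every phase. After reordering, $A$ has $\widetilde O(nN^{3/4})$ runs, and the rows in $H$ have $\widetilde O(bN^{3/4})$ runs in total. The input to the reordering has size $\widetilde O(nN^{3/4}+bN)=\widetilde O(nN^{3/4})$. Over all phases, reordering and building the structures take time
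$$n^{o(1)}\,b^2\,nN^{3/4}=n^{1+o(1)}N^{11/12}.$$

**Queries.** Only $\widetilde O(bN^{3/4})$ consecutive pairs disagree on $H$. A row that is not heavy therefore has at most
$$1+N/b+\widetilde O(bN^{3/4})=\widetilde O(N^{11/12})$$
runs. These rows take time $n^{1+o(1)}N^{11/12}$ altogether. The heavy rows take time $n^{o(1)}bN$, which is within the same bound. The rows computed in each phase form one block of the output stack. ∎

*Proof of Theorem 2.* Apply Lemma 6 with $d=4$, $\gamma=1/12$, and $T=n^{1+o(1)}$. This gives time $n^{1+12/13+o(1)}=n^{2-1/13+o(1)}$.

It remains to implement the decompositions and delayed searches. Both maintain a set of unvisited disks. They need three operations: delete a disk, reinsert a disk, and find an unvisited disk meeting a given one. A delayed search uses $O(n)$ operations. So does Lemma 5, because the only disks reinserted are those in the outer layers $B_{j+2}\setminus B_{j+1}$, whose sizes sum to at most $n/\Delta$.

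Split the disks into $O(\sqrt n)$ buckets of size $O(\sqrt n)$, and keep a Voronoi diagram for the unvisited disks of each bucket. An update rebuilds one diagram, and a query performs one point location per bucket. Each operation takes time $\widetilde O(\sqrt n)$. All decompositions and delayed searches thus take time $\widetilde O(n^{3/2})$. ∎

## A The Dimension of Disk Graphs

For completeness, we prove the known bound [5, 7] in the form used above.

**Lemma 11.** *Disk graphs have generalized distance VC-dimension at most $4$.*

*Proof.* Suppose five elements $(u_i,r_i)$ are shattered. The vertices $u_i$ are distinct, since membership of $(u,r)$ implies membership of $(u,r')$ for all $r'\ge r$.

For each pair $\{i,j\}$, choose a set $\mathcal B(x,k)$ containing exactly these two of the five elements. Join $u_i$ to $u_j$ through $x$ by two shortest paths, drawing each edge as the segment between its disk centers. This maps $K_5$ continuously into the plane. By the van Kampen–Flores theorem, the images of two vertex-disjoint edges of $K_5$ meet.

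We obtain elements $(u,r)\in\mathcal B(x,k)\setminus\mathcal B(x',k')$ and $(u',r')\in\mathcal B(x',k')\setminus\mathcal B(x,k)$ such that an edge $aa'$ of a shortest $x$–$u$ path meets an edge $bb'$ of a shortest $x'$–$u'$ path. Both edges are written in path order. The four membership conditions and integrality give
$$\operatorname{dist}(x,u')+\operatorname{dist}(x',u)\ge\operatorname{dist}(x,u)+\operatorname{dist}(x',u')+2.\tag{5}$$

Write $|ab|$ for the distance between the centers of $a$ and $b$. Since the two segments meet, both $|ab'|+|ba'|$ and $|ab|+|a'b'|$ are at most $|aa'|+|bb'|$. This in turn is at most the sum of the four radii. The first bound shows that $a$ meets $b'$ or $b$ meets $a'$. The second shows that $a$ meets $b$ or $a'$ meets $b'$, so both $\operatorname{dist}(a,b')$ and $\operatorname{dist}(b,a')$ are at most two.

Hence $\operatorname{dist}(a,b')+\operatorname{dist}(b,a')\le3$. Exchanging the tails of the two paths increases their total length by at most one, contradicting (5). ∎
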